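\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{pblm}[thm]{Problem}

\begin{document}

\title{Equitable partition of large planar graphs\\ into three forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A partition of the vertex set of a graph is \emph{equitable} if the sizes of any two parts differ by at most one. Esperet, Lemoine, and Maffray asked whether every planar graph has an equitable partition into three induced forests. We prove that this holds for all but finitely many planar graphs.
\end{abstract}

\section{Introduction}

Graphs are finite and simple unless they are called multigraphs. An \emph{equitable $k$-partition into forests} of a graph is a partition of its vertex set into $k$ sets, each inducing a forest, whose sizes differ by at most one. For a vertex set $X$, we denote by $N(X)$ the set of vertices outside $X$ with a neighbor in $X$.

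By the theorem of Hajnal and Szemer\'edi~\cite{HS}, a graph of maximum degree $\Delta$ can be partitioned equitably into $k$ independent sets whenever $k>\Delta$. Wu, Zhang, and Li~\cite{WZL} introduced the corresponding question for forests and made two conjectures. The first, that $k\ge(\Delta+1)/2$ forests suffice, was recently proved by Niu and Zhang~\cite{NZ} and by Gao and Shan~\cite{GS}. The second, that a constant number of forests suffices for planar graphs, was settled as follows.

\begin{thm}[Esperet, Lemoine, and Maffray~\cite{ELM}]\label{thm:elm}
Planar graphs have equitable $k$-partitions into forests for every $k\ge4$.
\end{thm}

Chartrand and Kronk~\cite{CK} showed that, with no condition on the sizes, three forests always suffice for a planar graph and two do not. This leaves one value of $k$.

\begin{pblm}[Esperet, Lemoine, and Maffray~\cite{ELM}]\label{pb}
Is the conclusion of Theorem~\ref{thm:elm} true for $k=3$?
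\end{pblm}

Positive answers were known for planar graphs that
\begin{itemize}
\item are $2$-degenerate, by Kostochka, Nakprasit, and Pemmaraju~\cite{KNP},
\item have girth at least $5$, or satisfy certain other restrictions on short cycles~\cite{WZL,Zhang},
\item have maximum degree at most $5$ (see~\cite{NZ}), or
\item are acyclically $4$-colorable~\cite{ELM}.
\end{itemize}
For arbitrary planar graphs, Kim, Oum, and Zhang~\cite{KOZ} obtained an equitable $3$-partition into $2$-degenerate graphs, and another in which two of the three parts are forests. Our theorem answers Problem~\ref{pb} for all sufficiently large graphs.

\begin{thm}\label{thm:main}
There is an integer $n_0$ such that every planar graph with at least $n_0$ vertices has an equitable $3$-partition into forests.
\end{thm}

Since finitely many graphs remain, we obtain the following.

\begin{cor}
There is a constant $C$ such that every planar graph can be partitioned into three induced forests whose orders differ by at most $C$.
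\end{cor}

The proof gives no explicit value of $n_0$, and we do not settle Problem~\ref{pb} for smaller graphs.

Section~\ref{sec:sep} contains two coloring lemmas. In Section~\ref{sec:pieces}, we use circle packing to cover almost all of a planar graph by pieces, each of which can be recolored knowing the colors of only two other vertices. Section~\ref{sec:apex} deals with vertices of large degree. In Section~\ref{sec:main}, we recolor the pieces at random to make the three classes nearly equal, keeping many vertices that can change class, and we use these vertices to remove the remaining error.

Asymptotic statements refer to a sequence of graphs with at most $n$ vertices, where $n\to\infty$. We suppress the index. We pass to subsequences freely, so that each nonnegative quantity under consideration is either $o(n)$ or $\Omega(n)$.

\section{Separating colorings}\label{sec:sep}

A \emph{coloring} uses the colors $1,2,3$, and a \emph{forest coloring} has no monochromatic cycle. A forest coloring \emph{separates} a vertex set $T$ if no monochromatic component contains two vertices of $T$. A pair $(H,T)$ with $T\subseteq V(H)$ is \emph{facial} if adding a vertex with neighborhood $T$ to $H$ gives a planar graph. For instance, if $G$ is planar and $G[X]$ is connected, then $(G-X,N(X))$ is facial.

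The first lemma is a standard use of canonical orderings, close to Thomassen's induction in~\cite{Thomassen}.

\begin{lem}\label{lem:sep}
If $(H,T)$ is facial, then $H$ has a coloring separating $T$. If $H$ is drawn with $T$ and an edge $qq'$ on the outer face, then we may also require that neither $q$ nor $q'$ has a neighbor of its own color.
\end{lem}

\begin{proof}
We may assume that $H$ has an edge, so it suffices to prove the second statement. Add a vertex $r$ adjacent to $T\cup\{q,q'\}$, and add edges to obtain a triangulation with outer face $qq'r$. By~\cite{FPP}, it has an ordering $v_1=q,v_2=q',v_3,\dots,v_m=r$ with paths $C_2=qq',C_3,\dots,C_m$ from $q$ to $q'$ such that, for $k\ge3$, the earlier neighbors of $v_k$ form a subpath of $C_{k-1}$ with at least two vertices, and $C_k$ arises by replacing the interior of this subpath with $v_k$.

Color $q$ and $q'$ differently, and give $v_k$ a color missing from the two ends of its subpath. By induction, the coloring of $v_1,\dots,v_k$ separates $V(C_k)$. We have $T\subseteq V(C_{m-1})$, and $q$ and $q'$ are ends of every subpath containing them.
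\end{proof}

\begin{lem}\label{lem:flex}
Let $(H,T)$ be facial, and let $I\subseteq T$ consist of vertices at pairwise distance at least $3$ in $H$. Then $H$ has a coloring separating $T$ whose restriction to $H-I$ separates $(T\setminus I)\cup N(I)$.
\end{lem}

\begin{proof}
We use induction on $|V(H)|$. Add a vertex $r$ with neighborhood $T$. Suppose that some $v\in I$ has three neighbors in $T$. For one of them, say $x$, the triangle $rvx$ separates the other two. Thus $H$ is the union of two smaller induced subgraphs meeting in the edge $vx$. Color both by induction. In each coloring $v$ and $x$ differ, so we can permute colors to make the colorings agree. Since $v,x\in T$, their union is as required.

Otherwise, apply Lemma~\ref{lem:sep} to the facial pair $(H-I,(T\setminus I)\cup N(I))$, and give each $v\in I$ a color missing from its neighbors in $T$. A monochromatic component of $H-I$ sends at most one edge to $I$. If that edge is monochromatic, then the component has no vertex in $T$. Hence $T$ is separated.
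\end{proof}

\section{Covering a planar graph by pieces}\label{sec:pieces}

\subsection{Peelable sets}

A \emph{diamond} is $K_4$ minus an edge. A set $P\subseteq V(G)$ is \emph{peelable} if $G-P$ can be obtained from $G$ by repeatedly deleting either a vertex of current degree at most $5$, or four vertices of current degree at most $6$ that induce a diamond. If part of such a diamond has already been deleted, then the rest can be deleted one vertex at a time. Thus unions of peelable sets are peelable, and every set has a largest peelable subset.

The next lemma is an instance of Brooks-type results for degeneracy~\cite{BKT}. The one after it is a linear isoperimetric inequality of the kind studied by Postle and Thomas~\cite{PT}.

\begin{lem}\label{lem:peel}
If $P$ is peelable, then every forest coloring of $G-P$ extends to a forest coloring of $G$, by a rule that reads only the colors on $N(P)$.
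\end{lem}

\begin{proof}
Giving a vertex a color that appears on at most one of its neighbors creates no monochromatic cycle. We undo the deletions using only such steps and uncolorings. This is immediate for a vertex of degree at most $5$.

Consider a diamond with triangles $uvw$ and $uvw'$. We can color $v,w,w'$. If the remaining vertex cannot be colored, then it sees every color exactly twice. In that case we may slide a color onto it from any neighbor in the diamond, uncoloring that neighbor. Suppose that no sequence of slides allows us to finish. By sliding around the two triangles, we can bring any of the three colors to $w'$ and then leave $w$ uncolored. The multiset of colors on $u,v$ is then determined by the neighbors of $w$ outside the diamond. Hence the three colors are equal. But then $u$, when uncolored, sees one color three times, a contradiction.
\end{proof}

\begin{lem}\label{lem:iso}
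If $G$ is planar and $X\subseteq V(G)$ has no nonempty peelable subset, then $|X|\le48|N(X)|$.
\end{lem}

\begin{proof}
Assume $X\ne\emptyset$, put $y=|N(X)|$, and triangulate $G[X\cup N(X)]$. Every vertex of $X$ has degree at least $6$ in $G$. Let $R$ be the set of vertices of $X$ that have degree $6$ in the triangulation. They are incident with no added edge. The average degree is less than $6$, so $|X\setminus R|\le6y$, and the vertices outside $R$ have degree sum at most $42y$. If $|R|>42y$, then some $x\in R$ has its neighbors $x_1,\dots,x_6$, listed in cyclic order, all in $R$. One of $x_1x_3$ and $x_2x_4$ is not an edge, which gives a peelable diamond in $X$.
\end{proof}

\subsection{Key proposition}

A \emph{piece} of $G$ is a pair $(K,P)$ of disjoint vertex sets such that
\begin{itemize}
\item $P$ is peelable,
\item $S=N(K)\setminus P$ has at most two vertices, called the \emph{hubs}, and
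\item the graph $K^+$, obtained from $G[K\cup S]$ by making $S$ a clique, is planar.
\end{itemize}
Given a forest coloring of $G$, a \emph{local coloring} of the piece is a forest coloring of $K^+$ that agrees with it on $S$. To \emph{recolor} the piece, we uncolor $P$, replace the colors on $K$ by those of a local coloring, and color $P$ by Lemma~\ref{lem:peel}. The result is again a forest coloring of $G$, because a local coloring has no monochromatic path through $K$ between two hubs.

\begin{prop}\label{prop:cover}
Let $G$ be planar and let $\emptyset\ne Z\subseteq V(G)$ with $|Z|=o(n)$. Then there are pieces $(K_1,P_1),\dots,(K_t,P_t)$ and sets $Q_i\subseteq K_i$, called their \emph{cores}, such that
\begin{enumerate}[(i)]
\item each $K_i\cup P_i$ lies in one component of $G-Z$ and is disjoint from $Q_j\cup N(Q_j)$ for all $j<i$,
\item only $o(n)$ vertices are hubs or lie outside all cores.
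\end{enumerate}
\end{prop}

If we recolor these pieces in order, then each core keeps the colors chosen for it. So we control the colors of all but $o(n)$ vertices.

By Koebe's theorem~\cite{Koebe}, we may identify the vertices of a planar graph with closed discs having disjoint interiors, so that adjacent discs touch. Given an origin, let $D(r,r')$ be the set of discs contained in $\{p:r<|p|<r'\}$, and let $D(r)$ be the set of discs contained in $\{p:|p|<r\}$. We use the area estimate behind the geometric separator theorem~\cite{MTTV}. For any $m$ discs of the packing,
\begin{equation}\label{eq:area}
\int_0^\rho \#\{\text{those meeting the circle }|p|=t\}\,dt=O(\rho\sqrt m).
\end{equation}
Indeed, a contributing disc contributes at most $d=\min(\text{diameter},\rho)$, and it contains a disc of diameter $d$ within $|p|\le2\rho$. Thus $\sum d^2=O(\rho^2)$, and the Cauchy--Schwarz inequality applies.

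\begin{lem}\label{lem:annulus}
There is an absolute constant $\tau$ such that, for every origin and all positive radii $\rho_1,\dots,\rho_{\tau+1}$ with $\rho_{i+1}\ge10\rho_i$,
\begin{enumerate}[(i)]
\item some piece has $K\cup P\subseteq D(\rho_{\tau+1})$ and $K\supseteq D(\rho_1)$,
\item some piece has $K\cup P\subseteq D(\rho_1,\rho_{\tau+1})$ and $K\supseteq D(\rho_i,\rho_{i+1})$ for some $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P_i$ be the largest peelable subset of $D(\rho_i,10\rho_i)$, let $\Gamma_i$ be the circle of radius $5\rho_i$, and let $S_i$ be the set of discs outside $P_i$ meeting $\Gamma_i$.

We first show that $|S_i|\le k$ for an absolute constant $k$. Scale so that $\rho_i=1$. For $0\le t\le1$, let $g(t)$ count the discs outside $P_i$ meeting the annulus $5-t\le|p|\le5+t$, and let $b(t)$ count those meeting its boundary. Lemma~\ref{lem:iso}, applied to $D(5-t,5+t)\setminus P_i$ in $G-P_i$, gives $g(t)\le49b(t)$. Since $g$ is nondecreasing, \eqref{eq:area} gives an absolute constant $C$ with
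\[
(t'-t)g(t)\le C\sqrt{g(t')}\qquad(0\le t<t'\le1).
\]
Iterating along $t_j=1-2^{-j}$ and using $g\le|V(G)|$, we obtain
\[
|S_i|=g(0)\le\prod_{j\ge0}\bigl(C2^{j+1}\bigr)^{2^{-j}}<\infty .
\]

Put $h=96k+3$. By the sunflower lemma~\cite{ER}, if $\tau$ is large enough, then there are $i_1<\dots<i_{2h+1}$ such that any two of the sets $S_{i_j}$ have the same intersection $S$. A disc meeting concentric circles of radii $r$ and $r'\ge10^4r$ covers more than a third of the circle of radius $100r$. Hence $|S|\le2$.

Let $P$ be the largest peelable subset of $D(\rho_{i_1},10\rho_{i_h})$. It contains $P_{i_1},\dots,P_{i_h}$. By Lemma~\ref{lem:iso}, at most $96k$ discs outside $P$ lie strictly between $\Gamma_{i_1}$ and $\Gamma_{i_h}$. The sets $S_{i_j}\setminus S$ with $1<j<h$ are disjoint, and their discs lie strictly between these two circles. So one of these sets is contained in $P$. For the corresponding circle $\Gamma$, every disc meeting $\Gamma$ belongs to $P\cup S$. In the same way, the last $h$ indices give a peelable set $P'$ and a circle $\Gamma'$ met only by discs of $P'\cup S$.

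For (i), take the discs strictly inside $\Gamma'$ and not in $P'$, with the peelable set $P'$. For (ii), take the discs strictly between $\Gamma$ and $\Gamma'$ and not in $P\cup P'$, with the peelable set $P\cup P'$ and $i=i_{h+1}$. In both cases the hubs belong to $S$, and an edge between them can be drawn along $\Gamma'$.
\end{proof}

The next proof uses the familiar division of a punctured plane into thick parts and necks.

\begin{lem}\label{lem:round}
There is an absolute constant $\gamma>0$ with the following property. Let $G$ be a planar graph with at most $n$ vertices, let $\emptyset\ne Y\subseteq V(G)$, and put $U=V(G)\setminus Y$. Then there are $O(|Y|)$ pieces $(K_i,P_i)$ and sets $Q_i\subseteq K_i$ such that the sets $K_i\cup P_i$ are disjoint, pairwise nonadjacent subsets of $U$, and
\[
\sum|Q_i|\ge\gamma|U|-O\bigl(\sqrt{n|Y|}\bigr),\qquad \sum|N(Q_i)|=O\bigl(\sqrt{n|Y|}\bigr).
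\]
\end{lem}

\begin{proof}
When speaking of points, we identify vertices with the centers of their discs. Let $\delta(p)$ be the distance from $p$ to $Y$. A \emph{square} is a maximal dyadic square whose distance from $Y$ is at least $10^{\tau+1}d$, where $d$ is its diameter. Its \emph{region} is the concentric open ball of radius $2\cdot10^\tau d$. The squares cover the complement of $Y$. On the region of a square we have $\delta=\Theta(d)$, so each region avoids $Y$ and meets $O(1)$ other regions.

Choose sets $Y_j$, $j\in\mathbb Z$, such that $Y_j=Y$ for all sufficiently negative $j$, and $Y_j$ is a maximal subset of $Y_{j-1}$ with pairwise distances at least $10^j$. Every point of $Y$ is within $2\cdot10^j$ of $Y_j$. For $y\in Y_j$, call $(y,j)$ \emph{crowded} if another point of $Y_{j-3}$ lies within $10^{j+4}$ of $y$. One of these two points is then in $Y_{j-3}\setminus Y_{j+5}$. Each point plays this role for $O(1)$ pairs, so there are $O(|Y|)$ crowded pairs.

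If $(y,j)$ is not crowded, then every point of $Y$ is within $2\cdot10^{j-3}$ of $y$ or farther than $10^{j+3}$ from $y$. Hence $\delta(p)\ge0.9|p-y|$ on
\[
A(y,j)=\{p:10^{j-1}<|p-y|<10^{j+2}\}.
\]
If two such annuli $A(y,j)$ and $A(y',j')$ meet and $j\le j'$, then $|y-y'|<10^{j+4}$, so $y=y'$. Their union therefore consists of $O(|Y|)$ disjoint round annuli avoiding $Y$, which we call \emph{necks}. A point with $10^j\le\delta(p)<10^{j+1}$ is within $12\cdot10^j$ of some $y\in Y_j$, and it lies in a neck unless $(y,j)$ is crowded. Thus $O(|Y|)$ squares cover all points of $U$ outside the necks.

Consider a neck with center $y$ containing $M>0$ points of $U$, and cut it into rings $10^j\le|p-y|<10^{j+1}$. Each ring meets $O(1)$ squares. So if some ring has at least $M/(10\tau)$ points, then a single square has a constant fraction of the $M$ points. Otherwise call the neck \emph{long}. In a long neck we can greedily choose radii $\rho_1,\dots,\rho_{\tau+1}$ such that each annulus $10\rho_i\le|p-y|<\rho_{i+1}/10$ has at least $M/(10\tau)$ points, since each step uses fewer than $4M/(10\tau)$ points.

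It follows that a constant fraction of $U$ lies either in the long necks, or in $O(|Y|)$ squares with pairwise disjoint regions. In the first case, apply Lemma~\ref{lem:annulus}(ii) to each long neck. Let $Q$ consist of the discs strictly between two circles with radii in $[2\rho_i,3\rho_i]$ and $[\rho_{i+1}/3,\rho_{i+1}/2]$. In the second case, apply Lemma~\ref{lem:annulus}(i) to each square, with $\rho_i=2\cdot10^{i-1}d$. Let $Q$ consist of the discs strictly inside a circle with radius in $[d,2d]$.

Suppose that the neck or region contains $M$ centers. Only $O(1)$ discs centered outside it meet any one of these circles, by area. So by \eqref{eq:area} the circles can be chosen to meet $O(1+\sqrt M)$ discs. These discs include $N(Q)$, and also all discs outside $Q$ centered in the selected annulus or square. Summing over the $O(|Y|)$ disjoint necks or regions proves the lemma.
\end{proof}

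\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Apply Lemma~\ref{lem:round} with $Y=Z$. Delete the sets $Q_i$, add the sets $N(Q_i)$ to $Y$, and repeat. No remaining vertex outside $Y$ loses a neighbor, so all pieces found are pieces of $G$. After a fixed number $k$ of rounds, there are $o(n)$ hubs, we have $|Y|=o(n)$, and at most $(1-\gamma)^kn+o(n)$ vertices remain. Let $k$ tend to infinity sufficiently slowly. Finally, replace each piece and its core by their intersections with the components of $G-Z$.
\end{proof}

\section{Vertices of large degree}\label{sec:apex}

A nonempty set $Z\subseteq V(G)$ is \emph{taming} if $|Z|=o(n)$ and, for all $r$ and $\varepsilon>0$, there is $M$ such that for large $n$ all but $\varepsilon n$ vertices of $G-Z$ have at most $M$ vertices within distance $r$ in $G-Z$. The vertices of $Z$ are then called \emph{apexes}, and distances are measured in $G-Z$. Adding $o(n)$ vertices to a taming set keeps it taming. For fixed $r$, the definition implies the following.
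\begin{itemize}
\item[(T1)] Only $o(n)$ vertices are within distance $r$ of a given set of $o(n)$ vertices of $G-Z$.
\item[(T2)] Every set of $\Omega(n)$ vertices of $G-Z$ contains $\Omega(n)$ vertices at pairwise distance greater than $r$.
\end{itemize}

\begin{lem}\label{lem:tame}
Every sequence of planar graphs has a subsequence with taming sets.
\end{lem}

\begin{proof}
Fix $r$. By~\cite{HOQRS}, there are a constant $w=w(r)$ and an ordering of $V(G)$ in which each vertex \emph{reaches} at most $w$ vertices. Here $v$ reaches $u$ if $u$ is the least vertex of some $u$--$v$ path of length at most $r$. Let $\mu(u)$ count the vertices reaching $u$, so that $\sum\mu(u)\le wn$. Pass to a subsequence on which
\[
f(M)=\lim\frac1n\sum_{\mu(u)\le M}\mu(u)
\]
exists for all $M$ and $r$. Choose $M_n\to\infty$ so slowly that $\frac1n\sum_{\mu(u)\le M_n}\mu(u)$ tends to $\sup f$. Then $Z_r=\{u:\mu(u)>M_n\}$ has size $o(n)$.

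At most $(\sup f-f(M)+o(1))n$ vertices reach some $u$ with $M<\mu(u)\le M_n$. Any other vertex has at most $wM$ vertices within distance $r$ in $G-Z_r$, since both ends of a path of length at most $r$ reach its least vertex. Take $Z$ to consist of one arbitrary vertex and $\bigcup_{r\le r_n}Z_r$, where $r_n\to\infty$ slowly.
\end{proof}

A vertex is \emph{free} in a forest coloring if each of the three colors at that vertex gives a forest coloring.

\begin{lem}\label{lem:reduce}
Let $G_0$ be a triangulation with a taming set $Z$. By deleting $o(n)$ vertices outside $Z$ and adding edges inside $Z$, we can obtain a triangulation $G$ and a set $R\subseteq V(G)\setminus Z$ of size $o(n)$ such that
\begin{enumerate}[(i)]
\item only $o(n)$ vertices of $G$ are adjacent to two nonadjacent apexes,
\item every forest coloring of $G$ extends to one of $G_0$ by a rule that reads only the colors on $Z\cup R$.
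\end{enumerate}
For any prescribed apex $a$, the rule can be chosen so that its output does not depend on the color of $a$ when $a$ is free.
\end{lem}

\begin{proof}
Put $s=\sqrt{n/|Z|}$. Suppose that $axbx'$ is a cycle, where $a,b$ are nonadjacent apexes and $x,x'\notin Z$, and that one side of it contains no apex, at most $s$ vertices, and a common neighbor $x_0$ of $a$ and $b$. Replace that side by the edge $ab$, and put $x,x'$ into $R$. Repeat while possible. There are at most $3|Z|$ steps, so $o(n)$ vertices are deleted.

For (i), represent each vertex outside $Z$ adjacent to two nonadjacent apexes by an edge between two such apexes, drawn through that vertex. This gives a plane multigraph on $Z$. By Euler's formula, its faces of length greater than $2$ have total length $O(|Z|)$. At most $|Z|+2n/s$ faces contain an apex or at least $s/2$ vertices of $G$. An edge incident with none of these faces would allow another step. So there are $o(n)$ edges.

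For (ii), undo the steps in reverse order. Suppose first that neither $x$ nor $x'$ has the color of $b$. Give $x_0$ that color. In the cycle $axbx_0$ together with its interior, delete $a$ and contract $bx_0$ to $q$. Apply Lemma~\ref{lem:sep} to the neighbors of $a$ and the edge $qx$, and permute colors to match $b$ and $x$. Do the same for $x'$. No monochromatic cycle appears in the restored disc. The only possible new monochromatic path between vertices of $axbx'$ is $ax_0b$, which replaces the edge $ab$. This extension does not use the color of $a$, and it always applies when $a$ is free.

The case in which neither $x$ nor $x'$ has the color of $a$ is symmetric. In the remaining case, since the triangles $abx$ and $abx'$ are not monochromatic, the cycle has two disjoint monochromatic edges of different colors. Contract them to $q$ and $q'$ and apply Lemma~\ref{lem:sep}.
\end{proof}

A \emph{mark of type $ij$}, where $i\ne j$, is a vertex of color $i$ that has been assigned a second color $j$. To \emph{switch} it is to give it color $j$. A \emph{marked coloring} is a coloring with marks such that switching any set of marks gives a forest coloring. The following lemma will be used when no error in the size of the class of one apex can be afforded.

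\begin{lem}\label{lem:free}
Let $G$ and $Z$ be as in Lemma~\ref{lem:reduce}. Suppose that an apex $a$ has $\Omega(n)$ neighbors adjacent to no other apex. Then $G-a$ has a coloring with $\Omega(n)$ marks of each of the six types such that, for each color $c$,
\begin{equation}\label{eq:free}
V_c\cup\{a\}\text{ and }V_c\cup M_c\text{ induce forests},
\end{equation}
where $V_c$ is the class of color $c$ and $M_c$ is the set of marks with second color $c$.
\end{lem}

\begin{proof}
Cut $G$ along all its separating triangles. We obtain a tree of \emph{blocks}, each of which is $K_4$ or a $4$-connected triangulation. Every induced cycle lies in a block, so it suffices to ensure \eqref{eq:free} in each block. Root the tree at a block containing $a$. The \emph{entry} of a block is the triangle shared with its parent. For the root, take any triangle at $a$ and color its other two vertices differently. Vertices of a block outside its entry are \emph{new}. If a block contains $a$, then so does its entry. In such a block, the neighbors of $a$ form an induced cycle, the \emph{rim}, and the vertices other than $a$ outside the rim are \emph{inner}.

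We color the blocks starting from the root. The marks will be pairwise nonadjacent neighbors of $a$.

Consider a block without $a$, with entry $uvw$, where $v,w$ are not marks. If $v,w$ have different colors, then delete $u$, separate $N(u)$ by Lemma~\ref{lem:sep}, and permute colors to match $v,w$. If they have the same color, then this is neither the first nor the second color of $u$. We proceed in the same way after contracting $vw$ to $q$, requiring that $q$ has no neighbor of its own color. In a block $K_4$ containing $a$, give the three rim vertices different colors. Any one of them may be a mark.

Suppose that only $o(n)$ vertices are new rim vertices of $4$-connected blocks. By the hypothesis, (T1), and (T2), there are $\Omega(n)$ rim triangles in $G-Z$, at pairwise distance at least $3$, all of whose vertices are new in blocks $K_4$ containing $a$. Distribute the six types evenly among them. In a triangle assigned the type $ij$, the vertex that receives color $i$ is given second color $j$. The $4$-connected blocks containing $a$ are colored as described below, with no sites.

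Now suppose that the $4$-connected blocks have $\Omega(n)$ new rim vertices. In such a block, call a rim path $lvr$ \emph{plain} if $l,r$ have no common inner neighbor. Call it a \emph{fan} if they have exactly one and that vertex is adjacent to $v$. For a rim path $u_1u_2u_3u_4$, if neither $u_1u_2u_3$ nor $u_2u_3u_4$ is plain, then by planarity all the common inner neighbors involved coincide, and both paths are fans. Therefore any four consecutive new rim vertices contain a plain path or a fan. A rim of length at most $5$ contains either such a path of new vertices, or a path $lvr$ with $l$ in the entry and $v,r$ new that is plain unless the block is the octahedron. We call all these paths \emph{sites}.

Form $\Omega(n)$ disjoint groups, each consisting of four consecutive new rim vertices or of all new vertices of a rim of length $4$ or $5$. By Lemma~\ref{lem:reduce}(i), only $o(n)$ groups contain an apex or have an inner neighbor that is an apex. Discard them, and use (T2) to keep $\Omega(n)$ groups at pairwise distance at least $3$. Choose a site for each, and distribute the six types evenly among the sites. Each site will have one mark, on a new vertex.

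Let $B$ be a $4$-connected block containing $a$, and let $u$ be the mark in its entry, if there is one. There is none if a site of $B$ meets the entry. Delete $a$, $u$, and the sites of $B$. By Lemma~\ref{lem:sep}, color the remaining graph $B'$ so as to separate the neighbors of the deleted set. Give $u$ a color missing from its two rim neighbors. If a site meets the entry in $l$, then give $l$ a color different from that of the other rim vertex of the entry. Permute colors to match the given colors of the entry.

Let $ylvry'$ be the part of the rim around a site of type $ij$, and let $k$ be the third color. If $l$ is new, use the first applicable row below. In the last two rows the site is a fan whose common inner neighbor has color $k$.
\[
\begin{array}{l|c|c}
\text{condition on colors}&(l,v,r)&\text{mark}\\\hline
y\ne j,\ y'\ne i&(j,k,i)&r\\
y\ne i,\ y'\ne j&(i,k,j)&l\\
l,r\text{ have no common inner neighbor of color }k&(k,i,k)&v\\
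y=y'=i&(j,i,k)&v\\
y=y'=j&(i,k,i)&r
\end{array}
\]
If the first two rows do not apply, then $y,y'$ have the same color, which is $i$ or $j$. So the table covers all cases.

If $l$ is in the entry, name the colors so that $l$ has color $1$ and $y$ has color $2$. We may still exchange $1$ and $3$ on $B'$. We use this freedom to meet the last column of the next table. In the octahedron, we use it to give the inner vertex color $3$, which also meets the last column.
\[
\begin{array}{l|c|c|l}
\text{type}&(l,v,r)&\text{mark}&\text{requirement}\\\hline
12&(1,3,1)&r&y'\ne1\\
13&(1,2,1)&r&y'\ne1\\
31&(1,2,3)&r&y'\ne3\\
23,\ 32&(1,i,1)&v&y'\ne1\\
21,\text{ if }y'\ne2&(1,3,2)&r&\\
21,\text{ if }y'=2&(1,2,3)&v&w\ne1
\end{array}
\]
Here $w$ is the unique common inner neighbor of $l$ and $v$.

It remains to check \eqref{eq:free} in $B$. Each monochromatic component of $B'$ has at most one vertex with a deleted neighbor. So every maximal subpath in $B'$ of a cycle violating \eqref{eq:free} is a single vertex. Moreover, the deleted neighbors of an inner vertex lie in one site or consist of $u$ alone.

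The rim is properly colored, and when $l,r$ have the same color, no common inner neighbor has that color. A cycle in $V_c\cup\{a\}$ can thus use neither a rim edge nor an inner vertex, which is impossible. A cycle in $V_c\cup M_c$ must meet a site. At most one of $ly$ and $ry'$ has both ends in $V_c\cup M_c$, so the cycle lies in that site and its inner neighbors. In every row, at most two vertices of the site belong to $V_c\cup M_c$. If these are $l,r$, then they have at most one common inner neighbor. If they are adjacent, then their common inner neighbor does not have color $c$. Hence there is no such cycle.
\end{proof}

\section{Equitable partition into $3$ forests}\label{sec:main}

As in~\cite{ELM,KOZ}, we obtain forests by combining classes of an acyclic coloring.

\begin{thm}[Borodin~\cite{Borodin}]\label{thm:borodin}
The vertices of a planar graph can be partitioned into five independent sets, any two of which together induce a forest.
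\end{thm}

Suppose that Theorem~\ref{thm:main} is false. Then there is a sequence of counterexamples $G_0$ with $n\to\infty$ vertices, and we may take them to be triangulations. Choose a taming set $Z$ by Lemma~\ref{lem:tame}. By the planar separator theorem~\cite{LT}, after adding $O(n^{3/4})$ vertices to $Z$, every component of $G_0-Z$ has at most $\sqrt n$ vertices. Let $G$ and $R$ be given by Lemma~\ref{lem:reduce}. The set $Z$ is still taming in $G$. Fix pieces and cores for $G$ and $Z$ by Proposition~\ref{prop:cover}.

The \emph{waste} consists of the $o(n)$ vertices of $G-Z$ that are hubs, belong to $R$, or lie in no core. A vertex of $G-Z$ is \emph{deep} if its distance from the waste exceeds $10$. All but $o(n)$ vertices are deep, and the ball of radius $10$ around a deep vertex lies in one core. An apex with a neighbor in $K_i$ is a hub of $(K_i,P_i)$. When we count vertices \emph{of a family of pieces}, we count only vertices of their cores.

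\subsection{Random recoloring}

Let $e_1,e_2,e_3$ be unit vectors in the plane with sum zero. For a colored set $X$, let $z(X)$ be the sum of $e_{c(v)}$ over $v\in X$, where $c(v)$ is the color of $v$. Thus
\[
\langle z(X),e_c\rangle=\tfrac32\bigl(|X\cap V_c|-|X|/3\bigr).
\]

A \emph{scheme} starts with a forest coloring $\varphi$ of $G$ and recolors the pieces in order. For each piece it chooses a random marked local coloring, whose distribution depends only on the current colors of the hubs and whose marks are deep vertices of the core. The apexes keep their colors. The outcome is a marked coloring of $G$: switching marks amounts to choosing other local colorings, and no subsequent choice reads the colors of the marks.

The \emph{mean} of a random local coloring is the expectation of $z(Q)$, where $Q$ is the core. A scheme is \emph{balanced} if the expectation of $z(V(G))$ is $o(n)$. Equivalently, the means add up to $o(n)$.

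\begin{lem}\label{lem:finish}
Neither of the following exists.
\begin{enumerate}[(i)]
\item A balanced scheme with $\Omega(n)$ expected marks of each type.
\item For some $\varphi$ and some color $c$, a balanced scheme with $\Omega(n)$ expected marks of each type $ij$ with $j\ne c$, together with a second scheme in which $\langle z(V(G)),e_c\rangle$ has positive expectation $\Omega(n)$. Both start with $\varphi$, and the second may be replaced by $\varphi$ itself.
\end{enumerate}
\end{lem}

\begin{proof}
In (ii), say $c=1$. In each component of $G-Z$ independently, use the second option with a small constant probability $\theta$, and otherwise use the first. In both (i) and (ii), the components are colored independently, so all class sizes and numbers of marks have variance $O(n^{3/2})$. By Chebyshev's inequality, some outcome has all these numbers within $o(n)$ of their expectations. Extend it to $G_0$ by Lemma~\ref{lem:reduce}. In (i), give the name $1$ to the largest class.

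For some constant $\eta>0$, and $\theta$ small enough, we obtain a marked coloring of $G_0$ such that
\begin{equation}\label{eq:finish}
\begin{gathered}
|V_1|\ge n/3,\qquad \bigl||V_i|-n/3\bigr|\le\eta n/2\quad(i=1,2,3),\\
\text{and each of the types }12,\,23,\,32\text{ occurs at least }\eta n\text{ times}.
\end{gathered}
\end{equation}
Switch marks of type $12$ until $|V_1|=\lfloor n/3\rfloor$. Then switch marks of type $23$ or $32$ until the other two classes differ in size by at most one. The partition is now equitable, a contradiction.
\end{proof}

A piece is \emph{tied} if its hubs are two apexes adjacent in $G$. It is \emph{monochromatic} if it has two hubs of the same color when it is recolored. If $(K,P)$ has two hubs $a,b$, then a vertex of $K$ adjacent to both is \emph{common}. Let $m$ be the number of common vertices in the core. By Lemma~\ref{lem:reduce}(i) and (T1), the pieces that are not tied have $o(n)$ common vertices in total.

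Draw $K^+$ with $ab$ on the outer face. The triangles on $ab$ are then nested. So the common vertices have an order $x_1,x_2,\dots$ in which each separates the earlier ones from the later ones in $G[K]$.

We define a \emph{standard} random local coloring as follows. If the piece is monochromatic, let $X$ be the set of all its common vertices. Color them alternately with the two colors not on the hubs, starting with a random one. Otherwise let $X=\emptyset$. Put $H=G[K\setminus X]$, and let $T$ be the set of vertices of $H$ adjacent to a hub or to $X$. The pair $(H,T)$ is facial. Take a coloring of $H$ separating $T$, and permute its colors uniformly at random.

Each monochromatic component of $H$ sends at most one monochromatic edge to $X$ and the hubs, and $X$ is properly colored. So this is a local coloring. Its mean is $-(m/2)e_c$ if both hubs have color $c$, and is zero if the piece is not monochromatic.

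An apex $a$ \emph{owns} a deep neighbor $v$, lying in the core of $(K,P)$, if one of the following holds.
\begin{itemize}
\item[(O1)] The piece has no other hub; or its other hub $b$ is not adjacent to $v$, and at most three neighbors of $v$ in $K$ are adjacent to $b$.
\item[(O2)] There is a path $uxvx'u'$ of common vertices in which $x,v,x'$ have degree $4$ in $G$.
\end{itemize}
In (O2) both hubs own $v$.

\begin{lem}\label{lem:own}
If $\Omega(n)$ vertices of a family of pieces are adjacent to apexes, then $\Omega(n)$ of its vertices are owned.
\end{lem}

\begin{proof}
Let $t$ vertices of the family be adjacent to exactly one apex. Suppose that such a vertex $v$, adjacent to $a$, is deep and fails (O1). Then the other hub $b$ is an apex. List the neighbors of $v$ in $K$ adjacent to $b$ as $y_1,\dots,y_k$, $k\ge4$, in the rotation at $b$ in $K^+$ starting after $ba$. The cycle $vy_1by_k$ separates $y_2,y_3$ from $a$. Hence $y_2,y_3$ are among the $t$ vertices, and $v$ is their only neighbor in $K$ adjacent to $a$ but not to $b$. So at most $t/2$ vertices fail in this way, and we are done if $t=\Omega(n)$.

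Suppose that $t=o(n)$. Only $O(|Z|)$ vertices form a face with two apexes. By (T1), there are $\Omega(n)$ deep common vertices $v$ in the family at distance more than $3$ from these vertices and from the $t$ vertices. Let $x_k$ be a common vertex within distance $1$ of such a $v$. The two vertices next to $x_k$ in the rotation at $a$ in $G$ are common and adjacent to $x_k$, so they are $x_{k-1}$ and $x_{k+1}$. The same holds at $b$. Thus $x_k$ has degree $4$, and $v$ satisfies (O2).
\end{proof}

\begin{lem}\label{lem:marks}
Fix $\varphi$, and let $\mathcal F$ be a family of pieces whose tied monochromatic members have $o(n)$ common vertices in total. Then $\mathcal F$ has random marked local colorings with total mean $o(n)$ and the following property. Whenever the apexes of a color $c$ own $\Omega(n)$ vertices of $\mathcal F$, there are $\Omega(n)$ expected marks of each type $ij$ with $j\ne c$.
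\end{lem}

\begin{proof}
It suffices to treat one color $c$, since each piece may choose $c$ at random. Discard the owned vertices within distance $10$ of a common vertex in the core of an untied or tied monochromatic member of $\mathcal F$. This removes $o(n)$ vertices. From the rest, choose $\Omega(n)$ vertices owned by apexes of color $c$, at pairwise distance more than $10$.

We modify the standard coloring. Color $H$ by Lemma~\ref{lem:flex}, where $I$ is the set of chosen vertices in the core satisfying (O1). Give each $v\in I$ a second color appearing on at most one of its neighbors in $K$ adjacent to the other hub. For a chosen vertex $v$ satisfying (O2), recolor $x,x'$ with one color missing from $u,u'$, and give $v$ the other two colors as its first and second colors. With either color at $v$, the separation properties are preserved. Now permute the colors at random and remove the marks with second color $c$. Each chosen vertex is a mark of each required type with probability $1/6$, and the mean is that of a standard coloring.

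Suppose that $v\in I$ is switched. By Lemma~\ref{lem:flex}, whichever other marks are switched, its monochromatic component in $H$ is a tree whose vertices in $T$ are $v$ and some neighbors of $v$. This tree does not have the color of the owner of $v$, sends at most one edge to the other hub, and has no neighbor in $X$. So we still have a local coloring.
\end{proof}

\subsection{Balancing the three classes}

For a tied piece with core $Q$, let $f$ be the maximum of $\langle z(Q),e_1\rangle$ over its local colorings in which both hubs have color $1$. Its \emph{loss} is $L=\max(0,-f)$. The standard coloring shows that $L\le m/2$. The following means can be attained.
\begin{itemize}
\item[(L1)] If both hubs have color $c$, then the mean can be $-Le_c$.
\item[(L2)] If the hubs have different colors and one has color $c$, then the mean can be $-\lambda e_c$ for any $0\le\lambda\le L$.
\end{itemize}
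For (L1), take a maximizing coloring and exchange the two colors other than $c$ at random. Its mean is $fe_c$, and we mix it with the standard coloring. For (L2), let $b$ be the hub of color $c$ and let $a$ be the other hub. Color $K^+-a$ so that $N(a)$ is separated and $b$ has color $c$, and exchange the other two colors at random. Since $a$ is free, this is a local coloring, and it would remain one if $a$ had color $c$. Its mean is therefore $f'e_c$ with $f'\le f$. Again mix with the standard coloring.

\begin{lem}\label{lem:loss}
The total loss of the tied pieces is $o(n)$.
\end{lem}

\begin{proof}
Suppose not. Let $A_1,\dots,A_5$ be given by Theorem~\ref{thm:borodin} for $G$. Write $w_{ij}n+o(n)$ for the total loss of the tied pieces with hubs in $A_i$ and $A_j$. Number the classes so that $w_{12}\ge w_{34}$ and, subject to this, $(w_{12},w_{34})$ is lexicographically least. Let $\varphi$ give the colors $1,2,3$ to $A_1\cup A_2$, $A_3\cup A_4$, and $A_5$, respectively. By (L1), the tied monochromatic pieces can contribute $-n(w_{12}e_1+w_{34}e_2)+o(n)$.

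Suppose that $w_{12}>0$, and call a pair $ij$ \emph{heavy} if $w_{ij}\ge w_{12}$. By minimality, any two pairs that are not heavy intersect. Some pair $i5$ is heavy. Otherwise $34$ would be heavy, being disjoint from $15$, and the pairs $12,35$ would be a better choice. Also, at least three of the six pairs between $\{3,4\}$ and $\{1,2,5\}$ are heavy. So we can choose three distinct heavy pairs: one containing $5$, and two from those six. By (L2), the pieces of the first can contribute $-nw_{12}e_3+o(n)$, and those of the second can contribute $-n(w_{12}-w_{34})e_2+o(n)$. The sum of all these contributions is $o(n)$. Let $\mathcal F$ consist of the pieces of the third pair. If $w_{12}=0$, no compensation is needed, and we let $\mathcal F$ consist of the pieces of any pair of positive weight.

The pieces of $\mathcal F$ are not monochromatic, and they have $\Omega(n)$ common vertices since $L\le m/2$. By Lemma~\ref{lem:own}, the apexes of some color $c$ own $\Omega(n)$ vertices of $\mathcal F$. Use Lemma~\ref{lem:marks} on $\mathcal F$ and standard colorings on all pieces not yet mentioned. This is a balanced scheme. For a second scheme, give each piece of $\mathcal F$ the mean $-Le_{c'}$ by (L2), where $c'\ne c$ is the color of one of its hubs. As $\langle-e_{c'},e_c\rangle=1/2$, this contradicts Lemma~\ref{lem:finish}(ii).
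\end{proof}

From now on, pieces for which no choice is specified are colored by (L1) if they are tied and monochromatic, and in the standard way otherwise. By Lemma~\ref{lem:loss}, their total mean is $o(n)$ for every $\varphi$.

\begin{lem}\label{lem:near}
Every family of pieces with $\Omega(n)$ vertices has $\Omega(n)$ owned vertices.
\end{lem}

\begin{proof}
Otherwise, by Lemma~\ref{lem:own}, some family $\mathcal F$ with $\Omega(n)$ vertices has only $o(n)$ vertices adjacent to apexes. Let $Y$ consist of $Z$ and all vertices within distance $2$ of those vertices or of the waste. Then $Y$ is taming. The set $U$ of vertices of $\mathcal F$ outside $Y$ is a union of components of $G-Y$. Starting with any $\varphi$, run a balanced scheme that uses standard colorings on $\mathcal F$. In each core of $\mathcal F$, the distribution of the colors on $U\cup N(U)$ is now invariant under permutations of colors.

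Apply Proposition~\ref{prop:cover} with $Y$ in place of $Z$. Keep the new pieces that lie in $U$, and define deep vertices for the new covering as before. For each new piece, apply Theorem~\ref{thm:borodin} to $K^+$, numbering the classes so that the hubs lie in $A_1$ and $A_2$. Among $A_3,A_4,A_5$, let $A_3$ have the most deep vertices of the core. Recolor the piece with the classes
\[
(A_1\cup A_2,\ A_3\cup A_4,\ A_5)\quad\text{or}\quad(A_1\cup A_3,\ A_2\cup A_4,\ A_5),
\]
according as it is monochromatic or not. Give the deep core vertices in $A_3$ the color of the third class as their second color. By (T1) and (T2), the new cores contain $\Omega(n)$ disjoint triangles of deep vertices. Each meets $A_3\cup A_4\cup A_5$, so there are $\Omega(n)$ marks.

Conjugate each of these recoloring steps by a uniformly random permutation of the colors. The invariance is then preserved. Hence every vertex of $U$ still has a uniformly distributed color, and the six types have equal expected numbers. The components of $G-Z$ are still colored independently, so the proof of Lemma~\ref{lem:finish}(i) gives a contradiction.
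\end{proof}

\begin{lem}\label{lem:one}
There is an apex $a$ such that the other apexes together own $o(n)$ vertices.
\end{lem}

\begin{proof}
Otherwise there are $\Omega(n^2)$ quadruples $(v,a,v',a')$ in which $a$ owns $v$, $a'$ owns $v'$, and $a\ne a'$. Apply Theorem~\ref{thm:borodin} to $G$ and order the classes $A_1,\dots,A_5$ at random. Give color $1$ to $A_2$, color $2$ to $A_3$, and color $3$ to $A_4\cup A_5$. Give each vertex of $A_1$ color $1$ or $2$, independently and uniformly. This is a forest coloring $\varphi$.

Fix a quadruple. Let $b$ and $b'$ be the other hubs of the pieces of $v$ and $v'$, when those pieces are tied. We claim that each of the pairs $aa'$, $ab$, $a'b'$ gets two different colors with probability at least $1/(5!\cdot2^4)$. If $a,a'$ are in the same class, it suffices that this class is $A_1$, that $b,b'\in A_4\cup A_5$, and that $a,a'$ choose different colors. Otherwise the three pairs determine at most three edges of the complete graph on the five classes, and the remaining edges include two disjoint ones. It suffices that these are $A_1A_2$ and $A_4A_5$, and that those of $a,a',b,b'$ lying in $A_1$ choose color $1$.

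Hence, for some $\varphi$, there are two colors such that the apexes of each own $\Omega(n)$ vertices outside the tied monochromatic pieces. Lemma~\ref{lem:marks} gives a balanced scheme with $\Omega(n)$ expected marks of every type, contrary to Lemma~\ref{lem:finish}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a$ be given by Lemma~\ref{lem:one}. By Lemma~\ref{lem:near}, it owns $\Omega(n)$ vertices. Only $o(n)$ of them satisfy (O2), as such vertices have a second owner. The others are adjacent to no other apex, so Lemma~\ref{lem:free} applies. Remove any marks in $R$, and extend the coloring to $G_0$ by Lemma~\ref{lem:reduce}, keeping $a$ free. Name the colors so that color $1$ is most frequent in $G_0-a$. Give $a$ color $1$ and remove the marks with second color $1$.

We now have a marked coloring of $G_0$ with $|V_1|\ge n/3$ and $\Omega(n)$ marks of each type $ij$ with $j\ne1$. If $|V_1|=n/3+o(n)$, then \eqref{eq:finish} holds, and switching gives an equitable partition. So the restriction $\varphi$ of this coloring to $G$ satisfies
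\[
\sigma:=\langle z(V(G)),e_1\rangle=\Omega(n),\qquad\sigma>0.
\]
By Lemma~\ref{lem:finish}(ii), it remains to find a balanced scheme starting with $\varphi$ that has $\Omega(n)$ expected marks of each type $ij$ with $j\ne1$.

Let $\mathcal M$ be the family of tied monochromatic pieces. If $\mathcal M$ has $o(n)$ common vertices, apply Lemma~\ref{lem:marks} to all pieces. If the pieces outside $\mathcal M$ have $\Omega(n)$ vertices, then $a$ owns $\Omega(n)$ of them by Lemmas~\ref{lem:near} and~\ref{lem:one}, and we apply Lemma~\ref{lem:marks} to those pieces.

Suppose that neither case holds. By Lemmas~\ref{lem:near} and~\ref{lem:one}, the pieces not having $a$ as a hub have $o(n)$ vertices. Thus the tied pieces with both hubs of color $1$ contain all but $o(n)$ vertices, and they have $m^*=\Omega(n)$ common vertices. On each of them, the restriction of $\varphi$, with its deep marks in the core, is a marked local coloring. Exchange the colors $2$ and $3$ in it at random. These local colorings have total mean $\sigma e_1+o(n)$, whereas the standard ones have total mean $-(m^*/2)e_1$. In each of these pieces use the former with probability $m^*/(m^*+2\sigma)$, and the latter otherwise. This probability is bounded away from zero, so the scheme is balanced and has the required marks. This contradiction completes the proof.
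\end{proof}

\subsection{Discussions}

The exact count used with Lemma~\ref{lem:free} reflects a real feature of the problem. Let $G$ consist of $t$ copies of $K_4$ sharing one vertex $a$, so that $n=3t+1$. A forest containing $a$ has at most one further vertex in each copy, and hence at most $\lceil n/3\rceil$ vertices. In this graph, therefore, an error of $o(n)$ in the class of $a$ cannot be compensated elsewhere.

Together with Theorem~\ref{thm:elm}, our result shows that every sufficiently large planar graph has an equitable $k$-partition into forests for every $k\ge3$. The bound on $k$ is best possible, since arbitrarily large planar graphs contain a subgraph with no partition into two forests~\cite{CK}. What remains of Problem~\ref{pb} is whether the finite set of exceptions is empty.

\end{document}
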